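\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\attr}{\mathsf{attr}}
\newcommand{\uattr}{\mathsf{uattr}}
\newcommand{\upre}{\mathsf{upre}}
\newcommand{\cpre}{\mathsf{cpre}}
\newcommand{\Edges}{\textsc{Edges}}
\newcommand{\Reach}{\textsc{ReachTemplate}}
\newcommand{\Parity}{\textsc{ParityTemplate}}
\newcommand{\unsafe}{\Psi_{\textsc{unsafe}}}
\newcommand{\live}{\Psi_{\textsc{live}}}
\newcommand{\colive}{\Psi_{\textsc{colive}}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{A Short Correctness Proof for Permissive Winning Strategy Templates in Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Correctness Proof for Strategy Templates}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Anand, Nayak and Schmuck that a \emph{winning strategy template} for a parity game with $n$ vertices and priorities up to $d$ is produced by their extension of Zielonka's algorithm in time $n^{d+O(1)}$. All branches of the algorithm turn out to be instances of one recurrence, which removes an attractor to a set that a player wins by visiting infinitely often. Soundness of the template then takes one loop invariant and a one-paragraph induction. The same recurrence yields (i) \emph{conflict-freeness} of the template together with correctness of the winning regions, and (ii) a way to compute the \emph{same} template with $O(n^2)$ calls to any parity solver. The published pseudocode needs a small repair to its reachability calls: we show on four vertices that the theorem fails without one.
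\end{abstract}

\section{Introduction}

A controller synthesized from a game on a graph often has to be changed later, because a requirement is added or an actuator fails. \emph{Strategy templates} prepare for such changes by describing many winning strategies at once. They mark edges as \emph{unsafe}, as \emph{co-live}, or as members of a \emph{live-group}, and leave all other choices open. The central result about them is Theorem~4 of Anand, Nayak and Schmuck~\cite{ANS}: their algorithm $\Parity$ returns a winning template for every parity game, within the time bound of Zielonka's algorithm.

The proof in~\cite{ANS} rests on three other results. These are a theorem on safety templates, the correctness of Zielonka's algorithm, and the analysis of B\"uchi templates, which has its own termination argument and its own argument about ranks along a play. An induction then treats odd and even top priorities separately. A further proof shows that the template is conflict-free.

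This paper proves the theorem without any of these inputs. We write the output of the algorithm as a single recurrence, the same for both players and both parities. A loop invariant (Lemma~\ref{lem:reach}) replaces the B\"uchi analysis, and a short induction (Lemma~\ref{lem:sound}) shows that the template is sound. These two lemmas speak only of paths, and involve no strategies, traps or ranks. A reader who grants Zielonka's theorem, as~\cite{ANS} does, needs nothing else for soundness. One local check (Lemma~\ref{lem:good}) then proves Zielonka's theorem and conflict-freeness together. The complete proof is in Appendix~\ref{app:main}.

\smallskip
\noindent\textbf{Illustrative Example.}
In the game of Fig.~\ref{fig:ex}, Player~0 wins from every vertex, and the single live-group $\{(w,t)\}$ is a winning template. To see this, suppose that a play obeys the group but loses. It visits $t$ finitely often, since $t$ has the highest priority and this priority is even. It therefore visits $w$ finitely often, by the live-group, and also $v$, whose only successor is $w$. So the play ends in the loop at $u$ and is winning after all. Our proof is this propagation of ``finitely often'' in general form.

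The propagation has to account for every edge of the current graph. The pseudocode in~\cite{ANS} overlooks the edge $(w,u)$ in this game and returns a template that is \emph{not} winning (Example~\ref{ex:counter}). The theorem is thus false for the pseudocode read literally. We prove it, for all parity games and with the original time bound, after the repair described in Remark~\ref{rem:repair}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,thick,
  zero/.style={draw,circle,minimum size=6mm},
  one/.style={draw,rectangle,minimum size=6mm}]
\node[one,label=below:$0$] (u) at (0,0) {$u$};
\node[zero,label=below:$1$] (v) at (1.8,0) {$v$};
\node[zero,label=below:$1$] (w) at (3.6,0) {$w$};
\node[zero,label=below:$2$] (t) at (5.4,0) {$t$};
\path[->] (u) edge[loop left] (u) (u) edge (v) (v) edge (w)
  (w) edge[bend right=30] (u) (w) edge[dashed] (t) (t) edge[loop right] (t);
\end{tikzpicture}
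\caption{A parity game with edges $(u,u)$, $(u,v)$, $(v,w)$, $(w,u)$, $(w,t)$, $(t,t)$. Player~1 owns only $u$. The priorities of $u,v,w,t$ are $0,1,1,2$. The dashed edge forms a live-group.}
\label{fig:ex}
\end{figure}

\smallskip
\noindent\textbf{Related work.}
Permissive strategies for parity games go back to Bernet et al.~\cite{BJW}. The three edge conditions come from~\cite{AMNS}, and the algorithm and theorem studied here come from~\cite{ANS}. Phalakarn et al.~\cite{PPH} invoke the theorem to obtain templates for stochastic games, on which Baier et al.~\cite{BCCKS} build in turn. We know of no proof other than the original one. Our counterexample concerns the pseudocode of~\cite{ANS} only; implementations and later restatements may already contain the repair.

Induction along the recursion is the method of McNaughton~\cite{McN} and Zielonka~\cite{Zie}, and it is also the skeleton of the proof in~\cite{ANS}. Our recurrence is close to the \emph{attractor decompositions} of Daviaud et al.~\cite{DJL} and Jurdzi\'nski et al.~\cite{JMT}, which witness that one positional strategy wins. Lemma~\ref{lem:good} adapts the classical construction of that strategy, and the counting in Corollary~\ref{cor:oracle} resembles the bound on decomposition trees in~\cite{JMT}. Our contribution is the uniform recurrence for templates and the shorter argument that it permits.

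\section{Preliminaries}

\noindent\textbf{Game Graphs.}
A \emph{game graph} $G=(V,E)$ is a finite directed graph in which every vertex has a successor, with a partition of $V$ into the vertices $V^0$ of Player~0 and $V^1$ of Player~1. A \emph{play} of $G$ is an infinite path in $G$. We write $G\setminus U$ for the subgraph induced by $V\setminus U$, and $\Edges(X,Y)$ for $E\cap(X\times Y)$.

\smallskip
\noindent\textbf{Games and Strategies.}
In a \emph{parity game} each vertex has a priority in $\{0,\dots,d\}$, which it keeps in subgraphs. We let $P_p$ be the set of vertices of priority $p$ in the graph at hand. Player~$j$ wins a play if the highest priority occurring infinitely often is congruent to $j$ modulo~$2$. A \emph{strategy} of Player~$j$ extends each finite path ending in $V^j$ by an edge. It is \emph{positional} if this edge depends only on the last vertex. It \emph{wins from} $v$ if Player~$j$ wins all its plays that start at $v$. The vertices from which some strategy of Player~$j$ wins form that player's \emph{winning region}.

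\smallskip
\noindent\textbf{Strategy Templates.}
The \emph{sources} of a set of edges are the vertices at which its edges start. For $S,D\subseteq E$ and a family $\HH$ of subsets of $E$, called \emph{live-groups}, a play satisfies
\begin{itemize}
\item $\unsafe(S)$ if it never takes an edge of $S$;
\item $\colive(D)$ if it takes edges of $D$ only finitely often;
\item $\live(\HH)$ if, for each $H\in\HH$ whose sources it visits infinitely often, it takes edges of $H$ infinitely often.
\end{itemize}
Deleting a finite prefix of a play changes neither the last two conditions nor the winner. A \emph{strategy template} is a conjunction $\Psi=\unsafe(S)\wedge\live(\HH)\wedge\colive(D)$. A Player~0 strategy \emph{follows} $\Psi$ if all its plays satisfy $\Psi$. The template is \emph{winning} if every strategy following it wins from every vertex of Player~0's winning region. It is \emph{conflict-free} if every vertex has an outgoing edge outside $S\cup D$, and every source of a group $H\in\HH$ has an outgoing edge in $H\setminus(S\cup D)$.

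\smallskip
\noindent\textbf{Set Transformers.}
Let $\upre_G(U)$ consist of the vertices all of whose successors lie in $U$. Let $\cpre^a_G(U)$ consist of these and of the vertices of $V^a$ with some successor in $U$. The least supersets of $U$ closed under these two operators are $\uattr_G(U)$ and $\attr^a_G(U)$, respectively. For $B=\attr^a_G(U)$, closure under $\cpre^a_G$ says that $G\setminus B$ is again a game graph and that
\begin{equation}\label{eq:trap}
\text{every edge from $V\setminus B$ into $B$ starts in $V^{1-a}$.}
\end{equation}

\section{Computing Winning Strategy Templates}

We first recall the two procedures of~\cite{ANS} and state the theorem. We then derive the recurrence on which all proofs are based.

\subsection{Live-Groups for Attractors}\label{sec:reach}

Algorithm~\ref{alg:reach} grows a set $I$ from a target $T$, and records a live-group whenever Player~$a$ has to choose to enter $I$. Each vertex it adds lies in $\cpre^a_G$ of the vertices already present, and it stops when $\cpre^a_G(I)\subseteq I$. Hence it stops after at most $|V|+1$ rounds, with $I=\attr^a_G(T)$. As $I$ is closed under $\upre_G$ when $N$ is computed, we have $N\subseteq V^a$. The source sets of the groups are these sets $N$, so they are pairwise disjoint subsets of $V^a\cap\attr^a_G(T)\setminus T$.

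\begin{algorithm}[t]
\caption{$\Reach^a(G,T)$}\label{alg:reach}
\begin{algorithmic}[1]
\State $I\gets T$; $\HH\gets\emptyset$
\Loop
  \State $I\gets\uattr_G(I)$; $N\gets\cpre^a_G(I)\setminus I$
  \If{$N=\emptyset$} \Return $\HH$ \EndIf
  \State $\HH\gets\HH\cup\{\Edges(N,I)\}$; $I\gets I\cup N$
\EndLoop
\end{algorithmic}
\end{algorithm}

\subsection{Parity Games}\label{sec:parity}

Algorithm~\ref{alg:parity} is Algorithm~3 of~\cite{ANS}, repaired as explained below. The tests ``$A=V$'' of the original are the case in which line~\ref{l:first} receives the empty graph.

\begin{algorithm}[t]
\caption{$\Parity(G)$}\label{alg:parity}
\begin{algorithmic}[1]
\If{$V=\emptyset$} \Return $(\emptyset,\emptyset),\emptyset,\emptyset$ \EndIf
\State $p\gets$ the highest priority in $G$; $i\gets p\bmod 2$; $A\gets\attr^i_G(P_p)$
\State $(X_0,X_1),\HH,D\gets\Parity(G\setminus A)$ \label{l:first}
\If{$X_{1-i}=\emptyset$}
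  \If{$i=1$} \Return $(\emptyset,V),\emptyset,\emptyset$ \label{l:top1} \EndIf
  \State \Return $(V,\emptyset),\ \HH\cup\Reach^0(G,P_p),\ D$ \label{l:top0}
\EndIf
\State $B\gets\attr^{1-i}_G(X_{1-i})$
\State $(Y_0,Y_1),\HH',D'\gets\Parity(G\setminus B)$
\If{$i=0$} \Return $(Y_0,Y_1\cup B),\HH',D'$ \label{l:in1} \EndIf
\State $\HH\gets\HH\cup\Reach^0(G,X_0)$; $D\gets D\cup\Edges(X_0,V\setminus X_0)$
\State \Return $(Y_0\cup B,Y_1),\ \HH\cup\HH',\ D\cup D'$ \label{l:in0}
\end{algorithmic}
\end{algorithm}

\begin{theorem}[{\cite[Theorem 4]{ANS}, repaired}]\label{thm:main}
Let $G$ be a parity game with $n$ vertices and priorities in $\{0,\dots,d\}$. Let $((W_0,W_1),\HH,D)=\Parity(G)$ and $S=\Edges(W_0,W_1)$. Then $W_0$ and $W_1$ are the winning regions, and
\[\Psi=\unsafe(S)\wedge\live(\HH)\wedge\colive(D)\]
is a winning strategy template. The algorithm makes the same recursive calls as Zielonka's algorithm and runs in time $O(n^{d+O(1)})$.
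\end{theorem}

\begin{remark}\label{rem:repair}
In~\cite{ANS}, $\Reach$ loops until $I$ is the whole vertex set. For odd $p$ it is run on $G$, and so does not terminate if $B\neq V$. For even $p$ it is run on the subgraph induced by $A$, which is unsound by Example~\ref{ex:counter}. Our repair is to \emph{run it on $G$ in both cases and stop when $I$ stops growing}.

In addition, the printed groups are $\Edges(\cpre^0_G(I),I)$, which may have sources inside $I$. We leave those sources out, because Proposition~\ref{prop:follow} uses that only Player~0 vertices are sources. Theorem~\ref{thm:main} holds with either choice of groups (Remark~\ref{rem:groups}).
\end{remark}

\begin{example}\label{ex:counter}
Run the printed algorithm on Fig.~\ref{fig:ex}. It finds $A=\{v,w,t\}$, and the recursive call gives $u$ to Player~0 with no conditions. The subgraph induced by $A$ lacks the edge $(w,u)$, so there the universal attractor of $\{t\}$ is all of $A$. The result is $S=D=\emptyset$ and the single group $\{(v,w),(w,t),(t,t)\}$, or no group if sources inside $I$ are left out. The strategy that always moves from $w$ to $u$ follows this template, since a play that visits $A$ infinitely often takes $(v,w)$ or $(t,t)$ infinitely often. Yet it allows the losing play $(vwu)^\omega$. Algorithm~\ref{alg:parity} returns the group $\{(w,t)\}$ instead.
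\end{example}

\subsection{One Recurrence for All Branches}\label{sec:rec}

With the notation of Algorithm~\ref{alg:parity}, we give each nonempty graph $G$ a nonempty \emph{seed} $T$ and a player $a$:
\[
(T,a)=\begin{cases}
(P_p,\ i) & \text{if } X_{1-i}=\emptyset \qquad\text{(a \emph{top} seed)},\\
(X_{1-i},\ 1-i) & \text{otherwise} \qquad\quad\ \text{(an \emph{inner} seed)}.
\end{cases}
\]
In both cases put $B=\attr^a_G(T)$, so that $B=A$ for a top seed. Let $W_0(G)$ and $W_1(G)$ be the two sets returned on $G$. They partition $V$, and they satisfy the left-hand equations below. The right-hand equations define a conjunction $\Lambda_j(G)$ of live and co-live conditions for each player $j$, starting from $\mathit{true}$ on the empty graph:
\begin{equation}\label{eq:rec}
\begin{aligned}
W_a(G)&=W_a(G\setminus B)\cup B, &\quad \Lambda_a(G)&=\Lambda_a(G\setminus B)\wedge L\wedge\Theta,\\
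W_{1-a}(G)&=W_{1-a}(G\setminus B), &\quad \Lambda_{1-a}(G)&=\Lambda_{1-a}(G\setminus B).
\end{aligned}
\end{equation}
Here $L=\live(\Reach^a(G,T))$. For a top seed $\Theta=\mathit{true}$. For an inner seed we have $T=W_a(G\setminus A)$, and we put
\[\Theta=\Lambda_a(G\setminus A)\wedge\colive(\Edges(T,V\setminus T)).\]
By induction, all conditions of $\Lambda_j(G)$ have their sources in $W_j(G)$, and its live-groups have their sources in $V^j$.

The formula $\Lambda_0(G)$ is exactly the output $\live(\HH)\wedge\colive(D)$ of the algorithm. Indeed, lines~\ref{l:top1} and~\ref{l:top0} are \eqref{eq:rec} for a top seed with $a=1$ and $a=0$, and lines~\ref{l:in1} and~\ref{l:in0} are \eqref{eq:rec} for an inner seed with $a=1$ and $a=0$. In line~\ref{l:top1}, $\Lambda_0(G\setminus A)$ has no conditions because $W_0(G\setminus A)$ is empty. The formula $\Lambda_1(G)$ is used only in the analysis.

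The proof of Theorem~\ref{thm:main} in Appendix~\ref{app:main} reads \eqref{eq:rec} as follows. The condition $L$ turns infinitely many visits to $B$ into infinitely many visits to $T$, and $\Theta$ turns these into a win for Player~$a$. Every other play eventually stays in $G\setminus B$.

\begin{example}
In Fig.~\ref{fig:ex} the seed is the top seed $\{t\}$, with $a=0$ and $B=\{v,w,t\}$. Now add a Player~1 vertex $x$ of priority $3$, with edges $(t,x)$ and $(x,u)$. Then $A=\{x\}$, and the old vertex set becomes an inner seed of Player~0 with $B=V$. The condition $\Theta$ keeps the group $\{(w,t)\}$ and makes $(t,x)$ co-live.
\end{example}

\section{Extracting Strategies from the Template}

A template that no strategy follows would be winning for a trivial reason. The next statement, proved in Appendix~\ref{app:follow}, excludes this. Applied to both players, it also identifies the winning regions.

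\begin{proposition}\label{prop:follow}
Each Player~$j$ has a positional strategy whose plays all satisfy $\Lambda_j(G)$ and never take an edge from $W_j(G)$ to $W_{1-j}(G)$. Moreover, the template $\Psi$ of Theorem~\ref{thm:main} is conflict-free.
\end{proposition}

\section{Application: Templates from Arbitrary Solvers}

The seed depends only on the winning regions of $G\setminus A$, and not on how they were found. The recurrence can therefore be evaluated with any solver, as shown in Appendix~\ref{app:oracle}.

\begin{corollary}\label{cor:oracle}
The output of $\Parity(G)$ can be computed in polynomial time with $O(n^2)$ queries for the winning regions of subgames of $G$.
\end{corollary}

Winning regions are computable in time $n^{O(\log n)}$~\cite{CJKLS}, so the same holds for this template. The polynomial-time solvers reported in recent preprints (see \cite[Theorem~1]{Comin} and the references there) would likewise give it in polynomial time. Nothing else in this paper depends on these results.

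\appendix

\section{Correctness of the Template}\label{app:main}

Throughout, $T$, $a$, $A$, $B$, $L$ and $\Theta$ are as in Sect.~\ref{sec:rec}.

\subsection{Proof of Theorem~\ref{thm:main}}

We show that $\Psi$ is winning, that $W_0$ and $W_1$ are the winning regions, and that the time bound holds. We begin with two lemmas on plays.

\begin{lemma}\label{lem:reach}
If a play of $G$ satisfies $L$ and visits $T$ finitely often, then it visits $B$ finitely often.
\end{lemma}
\begin{proof}
The statement ``the play visits $I$ finitely often'' is an invariant of Algorithm~\ref{alg:reach}, in which $I$ grows from $T$ to $B$. It survives adding $\upre_G(I)$, because each visit to that set is followed by a visit to $I$. It survives adding $N$, because the group $\Edges(N,I)$ is taken finitely often, so that its sources $N$ are visited finitely often. \qed
\end{proof}

\begin{lemma}\label{lem:sound}
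Player~$j$ wins every play of $G$ that satisfies $\Lambda_j(G)$ and eventually stays in $W_j(G)$.
\end{lemma}
\begin{proof}
We use induction on $|V|$; the empty graph has no plays. If the play visits $B$ finitely often, then by \eqref{eq:rec} a suffix of it satisfies the hypothesis in $G\setminus B$, and we are done. Otherwise $j=a$, as $B\subseteq W_a(G)$, and the play visits $T$ infinitely often by Lemma~\ref{lem:reach}. If $T$ is a top seed, this wins for Player~$a$. If $T$ is an inner seed, $\Theta$ lets the play leave $T$ only finitely often. A suffix then stays in $T=W_a(G\setminus A)$ and satisfies $\Lambda_a(G\setminus A)$, so the induction hypothesis for $G\setminus A$ applies. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
A play that starts in $W_0$ and satisfies $\Psi$ never leaves $W_0$, by the choice of $S$. It also satisfies $\Lambda_0(G)$, so Player~0 wins it by Lemma~\ref{lem:sound}. Thus every strategy following $\Psi$ wins from all of $W_0$. By Proposition~\ref{prop:follow} and Lemma~\ref{lem:sound}, each Player~$j$ wins from all of $W_j$. As these two sets partition $V$, they are the winning regions.

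\emph{Complexity analysis.} Erasing $\HH$ and $D$ from Algorithm~\ref{alg:parity} leaves Zielonka's algorithm. Each recursive step removes a vertex, and a step through line~\ref{l:first} also removes the highest priority. A call on a nonempty graph is therefore determined by its depth, which is less than $n$, and by the positions of the at most $d$ steps through line~\ref{l:first} that lead to it. Hence there are at most $n\cdot n^d$ such calls, each doing work polynomial in $n$. \qed
\end{proof}

\begin{remark}\label{rem:groups}
Lemma~\ref{lem:reach} needs only a group whose edges end in $I$ and whose sources include $N$. Lemma~\ref{lem:sound} uses $L$ only through Lemma~\ref{lem:reach}, and the sets $W_j$ do not depend on the groups. So Theorem~\ref{thm:main} also holds for the printed groups $\Edges(\cpre^0_G(I),I)$.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:follow}}\label{app:follow}

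Let $v\in W_j(G)$. An edge from $v$ is \emph{good} if it ends in $W_j(G)$, is not co-live in $\Lambda_j(G)$, and lies in every live-group of $\Lambda_j(G)$ that has $v$ as a source. The vertex $v$ is \emph{good} if $v\in V^j$ and some edge from $v$ is good, or $v\in V^{1-j}$ and all edges from $v$ are good.

\begin{lemma}\label{lem:good}
Every vertex is good.
\end{lemma}
\begin{proof}
We use induction on $|V|$. In \eqref{eq:rec}, the conditions inherited from $G\setminus B$, those of $L$, and those of $\Theta$ have their sources in $V\setminus B$, $B\setminus T$, and $T$, respectively. We check these three sets in turn.

A vertex $v\in V\setminus B$ is good in $G\setminus B$, and its good edges stay good. If it has further edges, they end in $B$, and $v\in V^{1-a}$ by \eqref{eq:trap}. For $v\in W_{1-a}(G)$ they do not matter, as one good edge suffices. For $v\in W_a(G)$ they are good, since they are not co-live and $v\notin V^a$ is the source of no group.

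A vertex $v\in B\setminus T$ was added by Algorithm~\ref{alg:reach}. If it was added by $\uattr$, all its edges are good. Otherwise $v\in V^a$ is a source of exactly one group, and its edges in that group are good.

Finally let $v\in T$. For a top seed, $W_a(G)=V$ and $\Theta=\mathit{true}$, so all edges from $v$ are good. For an inner seed, $v$ is good in $G\setminus A$. Its good edges there end in $T$, so they stay good. If it has further edges, they end in $A$, an attractor of Player~$1-a$. Then $v\in V^a$ by \eqref{eq:trap}, and one good edge suffices. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:follow}]
Let Player~$j$ fix a good edge at each vertex of $V^j\cap W_j(G)$, and any edge at the other vertices of $V^j$. In a play of this strategy, every edge taken from $W_j(G)$ is good. So the play never leaves $W_j(G)$ after entering it, and it satisfies $\Lambda_j(G)$, all of whose sources lie in $W_j(G)$. For conflict-freeness, a good edge from $v\in W_0$ avoids $S\cup D$ and lies in every group with source $v$, while $\Psi$ has no sources in $W_1$. \qed
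\end{proof}

\section{Templates from Arbitrary Solvers}\label{app:oracle}

\begin{proof}[of Corollary~\ref{cor:oracle}]
We evaluate $\Lambda_0(G)$ by \eqref{eq:rec}, obtaining the sets $W_j$ from the solver, as Theorem~\ref{thm:main} allows. If $W_0(G)=\emptyset$, we return $\mathit{true}$. Otherwise a query on $G\setminus A$ determines $T$, $a$ and $B$. We recurse on $G\setminus B$, and also on $G\setminus A$ if $T$ is an inner seed of Player~0. The winning regions of Player~0 in these subcalls, $W_0(G\setminus B)$ and $T$, are disjoint subsets of $W_0(G)$. At each depth of the recursion, at most $n$ calls therefore have a nonempty region, and such calls occur only at depths less than $n$. Only they recurse, so there are at most $2n^2+1$ calls, each making at most two queries. \qed
\end{proof}

\end{document}
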